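\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lmm}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{remark}\newtheorem{Rem}{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title{Asymptotic Enumeration of All Closed Classes of\\ Phylogenetic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to an exponential factor, the number of networks in every class of binary phylogenetic networks that is closed under taking subnetworks. The number of unlabeled members with at most $2m$ nodes grows like $m^{(1-1/d)m}$ for a positive integer $d$, like the Bell numbers, or like $m!$. All these orders occur, and we give a structural criterion which tells them apart. We also show that exactly three closed classes are minimal subject to having superexponential growth. As a consequence, the division into {\it small} classes ($n^n$ networks with $n$ labeled leaves) and {\it large} classes ($n^{2n}$ networks), which has been observed in examples, holds for every closed subclass of the galled, tree-child or reticulation-visible networks. The proofs build on pattern avoidance results of Marcus and Tardos (2004) and of Gunby and P\'alv\"olgyi (2019).
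\end{abstract}

\section{Introduction and Results}\label{intro}

Phylogenetic networks model evolutionary histories in which lineages can merge as well as split. Many classes of them have been introduced, and counting their members has become an active subject; see, e.g., \cite{BGM,FYZ1,FYZ2,MS,MSW,PV,St}. So far, this has been done class by class. In this paper, we find the order of growth of every class that is closed under taking subnetworks.

A (binary, rooted) {\it phylogenetic network} is a directed acyclic graph without parallel edges in which each node is one of the following:
\begin{itemize}
\item[(a)] the unique {\it root}, with indegree $0$ and outdegree $1$;
\item[(b)] a {\it leaf}, with indegree $1$ and outdegree $0$;
\item[(c)] a {\it tree node}, with indegree $1$ and outdegree $2$;
\item[(d)] a {\it reticulation node}, with indegree $2$ and outdegree $1$.
\end{itemize}
The $n$ leaves carry the labels $1,\ldots,n$. If there are $k$ reticulation nodes, we call $m=n+k$ the {\it size} of the network. It then has $m-1$ tree nodes and $2m$ nodes in total. Forgetting the labels gives the {\it shape} of the network, and all our classes are invariant under relabeling. The automorphisms of a shape act freely on the $2^{m-1}$ ways of ordering the children of its tree nodes. Thus, a shape has between $n!/2^{m-1}$ and $n!$ labelings.

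Up to exponential factors, the number of networks with $n$ leaves and bounded level grows like $n^n$, as does the number of trees \cite{BGM,St}. For tree-child and normal networks, it grows like $n^{2n}$ \cite{MSW}. Fuchs, Yu, and Zhang \cite{FYZ2} call classes of these two kinds small and large. They proved that the number of galled networks is asymptotic to a constant times $n^{-1}(8/e^2)^nn^{2n}$, and they asked for the enumeration of other large classes. For tree-child networks, the estimate in \cite{FYZ1} has recently been sharpened to an asymptotic expansion \cite{MS,PV}. These results do not say what makes a class large, why nothing has been found between $n^n$ and $n^{2n}$, or which other orders of growth are possible.

We answer these questions for closed classes. A network $N'$ is a {\it subnetwork} of $N$ if, ignoring labels, some subgraph of $N$ is a subdivision of $N'$ whose root is the root of $N$ and whose leaves are leaves of $N$. This is the usual notion of a displayed network. A class $\C$ is {\it closed} if it contains all subnetworks of its members. Galled networks, networks of bounded level or treewidth, and planar networks are examples. We write $u_m(\C)$ for the number of shapes of size at most $m$ in $\C$. Throughout, $e^{\Oh(m)}$ denotes a factor between $c^{-m}$ and $c^m$, where $c$ may depend on the class.

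The growth of $u_m(\C)$ is governed by two kinds of networks. First, let $\pi$ be a permutation of $[q]=\{1,\ldots,q\}$. The {\it spindle} $\Sp_\pi$ consists of a directed path
\begin{equation}\label{path}
\text{root},\ a_1,\ldots,a_q,\ b_1,\ldots,b_q,\ \text{leaf}
\end{equation}
and the edges $(a_i,b_{\pi(i)})$. To avoid parallel edges, we assume for now that $\pi(q)\ne1$.

Second, a {\it $D$-pattern} is a finite set of points with $D$ linear orders, considered up to isomorphism. So, a $2$-pattern is a permutation. Restricting the orders to a subset gives a {\it subpattern}. To build a {\it $D$-collector}, take a plane binary tree with a root edge whose $Dq$ tips are divided, from left to right, into $D$ groups of $q$ tips. Partition the tips into $q$ sets, each having one tip from every group. For each set, merge the $D$ edges that lead to its tips, by means of $D-1$ reticulation nodes, into one edge which ends in a leaf. Each group orders the $q$ sets from left to right, and this is the pattern of the collector. The {\it index} $d(\C)$ is the supremum of all $D\geq2$ such that every $D$-pattern is a subpattern of the pattern of some $D$-collector in $\C$. If there is no such $D$, then $d(\C)=1$.

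Our main result is the following.

\begin{thm}\label{main-1}
Let $\C$ be a non-empty closed class with index $d$. Then, as $m\to\infty$,
\[
u_m(\C)=e^{\Oh(m)}\times
\begin{cases}
m^{(1-1/d)m},&\text{if $\C$ omits a spindle and $d<\infty$};\\
(m/\log m)^m,&\text{if $\C$ omits a spindle and $d=\infty$};\\
m^m,&\text{if $\C$ contains all spindles}.
\end{cases}
\]
All three cases occur, the first one for every integer $d\geq1$.
\end{thm}

\begin{Rem}
\begin{itemize}
\item[(a)] A network is {\it galled} if every reticulation node is reached from some tree node by two edge-disjoint paths whose inner nodes are tree nodes. A subnetwork which keeps both edges into a reticulation node must keep these paths, so this class is closed. It contains the $2$-collectors, but no spindles and no $3$-collectors. Thus, it has $m^{m/2}e^{\Oh(m)}$ shapes, in agreement with \cite{FYZ2}.
\item[(b)] The networks with at most $h$ reticulation nodes on each directed path form a closed class of index $2^h$ which omits all long spindles. Thus, they have $m^{(1-2^{-h})m}e^{\Oh(m)}$ shapes.
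\item[(c)] The orientation matters. For undirected graphs of maximum degree $3$, excluding a subdivision of any one such graph leaves only exponentially many unlabeled graphs \cite{NSTW}.
\end{itemize}
\end{Rem}

We call a closed class {\it small} if $u_m(\C)\leq e^{\Oh(m)}$. Such classes have a simple description. Let $I_\pi$ consist of the path (\ref{path}) and, for each $i$, a reticulation node with parents $a_i$ and $b_{\pi(i)}$ whose child is a new leaf. Define $Y_\pi$ in the same way, except that $a_1,\ldots,a_q$ and $b_1,\ldots,b_q$ now lie on two separate paths, each running from the child of the root to a leaf.

\begin{thm}\label{main-2}
A closed class is small if and only if it omits at least one network from each of the families $\{\Sp_\pi\}$, $\{I_\pi\}$ and $\{Y_\pi\}$. The closures of these three families are exactly the minimal closed classes that are not small.
\end{thm}

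Next, we count by the number of leaves. A node $v$ {\it dominates} a node $w$ if every path from the root to $w$ contains $v$. A network is {\it reticulation-visible} if every reticulation node dominates a leaf. It is {\it tree-child} if every non-leaf node has a child that is not a reticulation node. Galled and tree-child networks are reticulation-visible. Neither the tree-child nor the reticulation-visible networks form a closed class, but a relative form of closure suffices.

\begin{thm}\label{main-3}
Let $\mathcal U$ be the class of tree-child networks or the class of reticulation-visible networks. Suppose that $\C\subseteq\mathcal U$ contains every network in $\mathcal U$ which is a subnetwork of a member of $\C$. Then, the number $C_n$ of leaf-labeled networks with $n$ leaves in $\C$ satisfies, as $n\to\infty$,
\[
\text{either}\qquad C_n\leq n^ne^{\Oh(n)}\qquad\text{or}\qquad C_n\geq n^{2n}e^{\Oh(n)}.
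\]
\end{thm}

For classes of tree-child or galled networks, the second inequality is an equality by \cite{MSW} and \cite{FYZ2}.

The closest earlier results concern other structures. The orders $m^{(1-1/d)m}$ and the Bell numbers appear in the work of Balogh, Bollob\'as, and Weinreich \cite{BBW} on hereditary classes of labeled graphs. They also appear in the classification of pattern classes of set partitions by Gunby and P\'alv\"olgyi \cite{GP}, which extends \cite{BBM,KM,MT}. We use an extremal theorem from \cite{GP}. We also borrow from \cite{GP,Kl} the idea of encoding an ordered structure by the intervals it meets and halving these intervals repeatedly.

The new difficulty is that a subnetwork is not simply a restriction to a subset. To keep an edge, one must also keep a path from the root to it and a path from it to a leaf. Where such paths meet, they create further reticulation nodes, and this changes the exponent. Most of our work goes into controlling these paths.

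The paper is organized as follows. Section~\ref{known} recalls the results on pattern avoidance that we need, and Section~\ref{prep} derives some tools from them. In Section~\ref{frames}, we show how to extract spindles and collectors from a network. Theorem~\ref{main-1} is proved in Section~\ref{analysis}, and Theorems~\ref{main-2} and~\ref{main-3} in Section~\ref{small-large}. Section~\ref{con} contains some final remarks.

\section{The Theorems of Marcus and Tardos and of Gunby and P\'alv\"olgyi}\label{known}

A pattern {\it avoids} $\sigma$ if $\sigma$ is not one of its subpatterns. The first result is the former Stanley--Wilf conjecture.

\begin{thm}[Marcus and Tardos \cite{MT}]\label{MT}
For every $2$-pattern $\sigma$, there is a constant $c$ such that at most $c^q$ of the $2$-patterns with $q$ points avoid $\sigma$.
\end{thm}

Next, let $\A$ be a family of subsets of $[t]$ and let $\sigma$ be a $D$-pattern with orders $<_1,\ldots,<_D$. A {\it copy} of $\sigma$ in $\A$ consists of distinct elements $z_j(x)\in[t]$ and distinct members $E_x\in\A$, for $x\in\sigma$ and $j\in[D]$, such that $z_j(x)\in E_x$ and
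\[
z_i(x)<z_j(y)\quad\Longleftrightarrow\quad i<j,\ \text{ or }\ i=j\text{ and }x<_jy.
\]
The copy is {\it induced} if $z_j(y)\notin E_x$ whenever $y\neq x$.

\begin{thm}[Gunby and P\'alv\"olgyi {\cite[Theorem 5.2]{GP}}]\label{GP}
Fix a $D$-pattern $\sigma$ with $D\geq2$. If a family $\A$ of subsets of $[t]$ contains no copy of $\sigma$, then $\sum_{E\in\A}|E|=\Oh(t^{D-1})$.
\end{thm}

Finally, $\A$ {\it shatters} a set $Z$ if every subset of $Z$ has the form $E\cap Z$ with $E\in\A$. Pajor's form of the Sauer--Shelah lemma \cite{Pa} states that $\A$ shatters at least $|\A|$ sets.

\section{Ramsey Properties and Induced Copies}\label{prep}

We call a family of $D$-patterns {\it universal} if every $D$-pattern is a subpattern of one of its members. Any finitely many patterns lie in a common one. Hence, if a universal family is split into finitely many subfamilies, one of them is universal. In particular, a family stays universal if some of the orders in each member are reversed.

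For a pattern $\sigma$, put $\sigma^1=\sigma$. Let $\sigma^{r+1}$ arise from $\sigma$ by replacing each point with a copy of $\sigma^r$ that is an interval in all orders. The following facts are standard.

\begin{lmm}\label{ramsey}
Let $\sigma$ have $q$ points.
\begin{itemize}
\item[(i)] Every coloring of the points of $\sigma^r$ with $r$ colors has a monochromatic subpattern $\sigma$.
\item[(ii)] Every coloring of the points of $\sigma^{q+1}$ has a subpattern $\sigma$ whose colors are all equal or all different.
\end{itemize}
\end{lmm}
\begin{proof}
(i) Either the last color appears in each of the $q$ copies of $\sigma^{r-1}$, or one of these copies uses at most $r-1$ colors and induction applies.

(ii) If one of the $q$ copies of $\sigma^q$ uses at most $q$ colors, apply (i). Otherwise, we can greedily pick points of different colors, one from each copy.
\end{proof}

To {\it thin} a universal family means to pass to subpatterns of its members in such a way that the family remains universal. Any extra structure attached to the points is inherited. By Lemma~\ref{ramsey}-(i), thinning can make a coloring with boundedly many colors constant. It can also discard any bounded number of prescribed points from each member.

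We now turn to patterns that come from trees. Our plane trees are rooted, each node has at most two children, and the childless nodes are called {\it tips}. A set of tips is a {\it comb} if there is a path starting at the root, the {\it spine}, such that the paths from the root to these tips leave the spine at distinct non-final nodes, all to the same side. The parts of these paths from the spine onward are the {\it teeth}. Their order along the spine is their left-to-right order or its reverse.

\begin{lmm}\label{comb}
Consider a universal family of $D$-patterns.
\begin{itemize}
\item[(i)] Suppose that, in each member, two of the orders come from two disjoint subsets of a linearly ordered set. After thinning, one subset entirely precedes the other.
\item[(ii)] Suppose that, in each member, one of the orders is the left-to-right order of a set of tips of a plane tree. After thinning, this set is a comb.
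\item[(iii)] Suppose that, in each member, the orders come from $D$ combs in one plane tree which follow each other from left to right. After thinning and shortening the spines, the teeth are pairwise disjoint and meet the spines only in their first nodes.
\end{itemize}
\end{lmm}
\begin{proof}
For every $M$, some member contains a pattern on $[M]^D$ in which $x_j<y_j$ implies $x<_jy$. Call $\{x:x_j=i\}$ the $i$-th {\it slice} of the $j$-th order. If we keep any $q$ slices of each order, their common points still contain every pattern with $q$ points, with one point in each slice.

(i) Take $M=2q$. The $q$-th slice of one of the two orders ends before the $q$-th slice of the other does. Keep the first $q$ slices of the former order and the last $q$ slices of the latter.

(ii) Take $M=2^{6q}$ and mark one tip in each slice. Walk from the root to a tip, always moving to a child that has at least half of the remaining marked tips below it. This walk will be the spine. It loses marked tips in at least $6q$ steps, and in at least $3q$ steps it loses them to the same side. Pick one lost tip from each of $3q$ such steps, and call them $t_1,\ldots,t_{3q}$ from left to right. The slice of $t_{3i-1}$ lies between $t_{3i-2}$ and $t_{3i}$. Hence, its tips leave the spine to the same side, within the segment between the departures of $t_{3i-2}$ and $t_{3i}$. These $q$ segments are disjoint, so we keep these $q$ slices.

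(iii) Cut each spine at the last node where one of its teeth starts. Then discard the points that give the leftmost or rightmost tip of some comb. Consider a remaining tip and the subtree hanging off its spine that contains it. This subtree contains no other tip of the original comb. Since its tips form an interval, it contains no tip of another original comb either. But every node on a spine or on another tooth is an ancestor of such a tip, so none of these nodes lies in the subtree. Finally, two teeth cannot start at the same node, because one child of that node is on a spine.
\end{proof}

We also need a version of Theorem~\ref{GP} for induced copies. It is essential that its dependence on the size of the sets is only polynomial.

\begin{lmm}\label{induced}
Fix a $D$-pattern $\sigma$ with $D\geq2$. There is a constant $c$ with the following property. If $\A$ is a family of subsets of $[t]$, each with at most $b$ elements ($b\geq1$), and $\A$ contains no induced copy of $\sigma$, then $|\A|\leq c\,b^c\,t^{D-1}$.
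\end{lmm}
\begin{proof}
Put $V=D|\sigma|$. A shattered set with $V$ elements would give an induced copy of $\sigma$. So, by Pajor's lemma, there are at least $|\A|$ sets $Z$ with $|Z|<V$ that are contained in a member of $\A$.

Let $R$ contain each element of $[t]$ independently with probability $p=1/(2b)$. Let $\A_R$ be the family of those sets $E\cap R$, $E\in\A$, that have fewer than $V$ elements. If $Z\subseteq E\in\A$ and $|Z|<V$, then $E\cap R=Z$ has probability at least $p^V(1-p)^b\geq p^V/2$. Thus, $|\A_R|\geq p^V|\A|/2$ for some $R$.

The family $\A_R$ also has no induced copy of $\sigma$. Suppose that it has a copy of $\sigma^{2V}$. Draw an edge from $x$ to $y\ne x$ if $E_x$ contains some $z_j(y)$. All outdegrees are less than $V$, so the underlying graph has a proper coloring with $2V$ colors. Lemma~\ref{ramsey}-(i) now gives an induced copy of $\sigma$, a contradiction. Hence, $|\A_R|=\Oh(t^{D-1})$ by Theorem~\ref{GP}, and the claim follows.
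\end{proof}

\section{Finding Spindles and Collectors}\label{frames}

In this section and the next, $\C$ is a non-empty closed class. We subdivide edges whenever convenient. We also allow parallel edges, and we add to $\C$ all subnetworks of its members that have parallel edges.

This enlargement is harmless. Repeatedly deleting one of two parallel edges and suppressing its end nodes reduces a new member to an old one. The new member is recovered by replacing edges with two-terminal series-parallel digraphs, and there are at most $e^{\Oh(m)}$ ways to do so. Hence, $u_m(\C)$ changes by a factor $e^{\Oh(m)}$. Moreover, if we append to a non-empty pattern a point that is last in all orders, then the spindle or any collector with the new pattern has no parallel edges. Hence, neither the index nor the property of containing all spindles changes.

We begin with a criterion for spindles. In it, $P$ and $R$ are allowed to intersect.

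\begin{lmm}\label{criterion}
Consider configurations, in members of $\C$, which consist of a directed path $P$ starting at the root, a directed path $R$, and directed paths $W_x$, $x\in X$, with at least one edge each. Assume that the $W_x$ start at distinct nodes of $P$ and end at distinct nodes of $R$, and that their inner nodes are all different and lie outside $P\cup R$. If the $2$-patterns on $X$ given by the orders along $P$ and $R$ form a universal family, then $\C$ contains all spindles.
\end{lmm}
\begin{proof}
Given $\pi$, restrict to a configuration whose pattern is $\pi$ together with a point $x^*$ that is last along $P$ and first along $R$. Let $P'$ be the part of $P$ up to the start of $W_{x^*}$. Let $R'$ be the part of $R$ between the first and the last end node of the $W_x$, prolonged by any directed path to a leaf.

Every node of $P'$ is a proper ancestor of every node of $R'$, so these paths are disjoint. For the same reason, the prolongation meets nothing else. Thus, $P'$, $W_{x^*}$ and $R'$ form a path from the root to a leaf. Together with the other $W_x$, it is a subdivision of $\Sp_\pi$.
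\end{proof}

The next notion describes a collector that has not yet been connected to the leaves. A {\it $D$-frame} in a network $N$ consists of the following data:
\begin{itemize}
\item[(a)] node-disjoint subgraphs $S$ and $H_x$, $x\in X$, where $S$ is a tree containing the root and directed away from it, and each $H_x$ is a tree directed toward a sink;
\item[(b)] for each $x$, distinct edges $e_1(x),\ldots,e_D(x)$ from $S$ to $H_x$;
\item[(c)] a plane embedding of $S$, with these edges attached as pendant edges, in which every $e_j(x)$ lies to the left of every $e_{j+1}(y)$.
\end{itemize}
The {\it pattern} of the frame is the $D$-pattern on $X$ whose $j$-th order is the left-to-right order of the edges $e_j(x)$. The frame is {\it complete} if the sink of every $H_x$ is a leaf of $N$. After its superfluous parts are deleted, a complete frame is a subdivided collector with the same pattern. Conversely, every collector gives a complete frame.

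Given a family of frames with universal patterns, we can apply Lemma~\ref{comb}-(ii) and (iii). We then move each tooth, apart from its first node, into the corresponding $H_x$, and let $e_j(x)$ be the first edge of the tooth. The resulting frames have the following property:
\begin{equation}\label{normal-form}
\begin{gathered}
S=P_1\cup\cdots\cup P_D\text{ for paths $P_j$ starting at the root, and}\\
\text{the edges $e_j(x)$, $x\in X$, are the teeth of a comb with spine $P_j$.}
\end{gathered}
\end{equation}

The following result says that frames can be completed unless all spindles appear.

\begin{pro}\label{complete}
Let $D\geq2$. If the patterns of the $D$-frames in members of $\C$ form a universal family, then $\C$ contains all spindles or $d(\C)\geq D$.
\end{pro}
\begin{proof}
We may assume (\ref{normal-form}). Select one outgoing edge at every non-leaf node of the network. At the nodes of $S$ and of each $H_x$, select an edge of that tree whenever there is one. The selected edges form a forest $F$, and each component of $F$ is directed toward a leaf. Each $H_x$ lies in one component, no $e_j(x)$ belongs to $F$, and the nodes of $S$ are covered by at most $D$ directed paths of $F$.

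Color $x$ by the component containing $H_x$. By Lemma~\ref{ramsey}-(ii), we can thin so that either the colors are all different in every frame, or they are all equal in every frame.

In the first case, discard the at most $D$ points whose component meets $S$. Prolong each remaining $H_x$ along $F$ to a leaf. The prolonged trees lie in different components, which avoid $S$. So, we obtain complete frames, and $d(\C)\geq D$.

In the second case, let $F_0$ be the common component. Attach all $e_1(x)$ and $e_2(x)$ to $F_0$ as pendant edges, and regard the result as a tree rooted at its sink. We embed it in the plane so that $e_1(x)$ and $e_2(x)$ give consecutive tips for every $x$. To do so, follow the paths starting with $e_1(x)$ and $e_2(x)$ until they meet in $H_x$. Draw the first path to the left of the second. Let all other edges enter the first path from the left and the second from the right. These rules are compatible because the $H_x$ are disjoint. The embedding defines an additional order $\prec$ on $X$.

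We claim that, for $j=1$ or $j=2$, the $2$-patterns $(X,<_j,\prec)$ form a universal family. Otherwise, by Theorem~\ref{MT}, each of these two families has at most $c^q$ subpatterns with $q$ points. The restriction of $(<_1,<_2)$ to a subset is determined by the restrictions of $(<_1,\prec)$ and $(<_2,\prec)$. This gives $q!\leq c^{2q}$ for all $q$, which is false.

Fix such a $j$. By Lemma~\ref{comb}-(ii), we may assume that the edges $e_j(x)$ give a comb in the tree built from $F_0$. In the network, the spine of this comb gives a directed path $R$, and its teeth are directed paths $W_x$ from $P_j$ to $R$. The inner nodes of different $W_x$ lie in different subtrees of $F_0$ hanging off $R$. A directed path of $F$ meets at most one such subtree. Hence, at most $D$ of the $W_x$ have an inner node in $S$. We discard these and apply Lemma~\ref{criterion} with $P=P_j$.
\end{proof}

We now describe how networks will be encoded. To {\it cut} a network of size $m$, choose one incoming edge at each reticulation node and subdivide it by a new node, called a {\it stub}. The edge from the stub to the reticulation node is a {\it link}. Removing the links leaves a spanning tree $T$, for which we choose a plane embedding. This tree has between $2m$ and $3m$ nodes. It has $m$ tips, namely, the $n$ leaves and the $k$ stubs, and we record which tips are stubs.

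The links form a $2$-pattern, ordered by the preorder of their tails and by the preorder of their heads. This {\it link pattern} and $T$ determine the shape of the network. As there are $e^{\Oh(m)}$ choices for $T$,
\begin{equation}\label{trivial}
\text{there are at most $k!\,e^{\Oh(m)}$ shapes of size $m$ with $k$ reticulation nodes.}
\end{equation}

\begin{pro}\label{links}
If the link patterns of the members of $\C$, cut in all possible ways, form a universal family, then $\C$ contains all spindles or $d(\C)\geq2$.
\end{pro}
\begin{proof}
Let $v_x$ be the head of the link $x$. Give each $v_x$ an auxiliary tip as its left child in $T$. The two orders are then the left-to-right orders of the stubs and of the auxiliary tips. By all three parts of Lemma~\ref{comb}, we may assume that these two sets are combs with spines $P$ and $R$, that one lies to the left of the other, and that the teeth are disjoint and meet $P\cup R$ only in their first nodes. After thinning once more, either all $v_x$ lie on $R$ or none does.

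In the first case, let $W_x$ be the tooth leading to the stub of $x$, followed by the link $x$. Then, Lemma~\ref{criterion} applies.

In the second case, $v_x$ is an inner node of its own tooth. Put $H_x=\{v_x\}$, and let $S$ be the union of the spines and the teeth, without the $v_x$ and the auxiliary tips. With the two edges entering each $v_x$, this is a $2$-frame. Its pattern is the given one, possibly with the two orders exchanged. So, Proposition~\ref{complete} applies.
\end{proof}

\begin{cor}\label{one-leaf}
If $\C$ omits a spindle, then there is a $2$-pattern $\alpha$ with the following property. In every cut member of $\C$ and for every leaf $\ell$, the links whose heads are ancestors of $\ell$ avoid $\alpha$.
\end{cor}
\begin{proof}
The leaf $\ell$ and its ancestors span a subdivision of a member of $\C$ with one leaf, and the links in question are its links. The members of $\C$ with one leaf form a closed class of index $1$ which omits a spindle. Apply Proposition~\ref{links} to this class.
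\end{proof}

\section{Asymptotic Analysis of $u_m(\C)$}\label{analysis}

This section contains the proof of Theorem~\ref{main-1}. The lower bounds are easy.

\begin{lmm}\label{lower}
\begin{itemize}
\item[(i)] If $\C$ contains all spindles, then $u_m(\C)\geq(m-1)!$.
\item[(ii)] If $D$ is an integer with $2\leq D\leq d(\C)$, then $u_{Dq}(\C)\geq2^{-Dq}(q!)^{D-1}$ for all $q\geq1$.
\end{itemize}
\end{lmm}
\begin{proof}
(i) The spindle $\Sp_\pi$ has size $q+1$ and a unique Hamiltonian path, so its shape determines $\pi$.

(ii) Deleting leaves or entire groups from a collector gives a collector again. Thus, each of the $(q!)^{D-1}$ $D$-patterns with $q$ points is the pattern of a collector in $\C$. This collector has $q$ leaves and $(D-1)q$ reticulation nodes. Its pattern is determined by its shape and the order of the children at its $Dq-1$ tree nodes.
\end{proof}

For the upper bounds, we refine the encoding. Cut the network, and select one outgoing edge at each tree node. We call $T$ together with this selection a {\it decorated tree}. There are $e^{\Oh(m)}$ decorated trees with $m$ tips.

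The selected edges, together with the edges leaving the root, the reticulation nodes and the stubs, form a forest $F$ of maximum degree at most $3$. We call its components {\it blocks}. Each block is a tree directed toward a leaf, and each link lies within a block.

\begin{lmm}\label{blocks}
Suppose that $\C$ omits a spindle. Then, at most $e^{\Oh(m)}$ shapes of size $m$ in $\C$ give rise to a given decorated tree and a given partition of its $m$ tips into blocks.
\end{lmm}
\begin{proof}
Starting at any node, we reach a tip by following edges that lie in both $F$ and $T$. So, the given data determine the block of every node. It remains to match the stubs with the reticulation nodes inside each block. All these nodes are ancestors of the leaf of the block. By Corollary~\ref{one-leaf} and Theorem~\ref{MT}, there are at most $c^{q}$ possible matchings in a block with $q$ stubs.
\end{proof}

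It therefore suffices to count the partitions of the tips that can occur. This is the main step.

\begin{pro}\label{upper}
If $\C$ omits a spindle and $2\leq d=d(\C)<\infty$, then $u_m(\C)\leq m^{(1-1/d)m}e^{\Oh(m)}$.
\end{pro}

We first set up the proof. By Proposition~\ref{complete}, there is a $(d+1)$-pattern $\sigma$ which is not the pattern of any frame in a member of $\C$. Let $N\in\C$ have size $m$, and cut it. Let $s=2^J$ satisfy
\[
m^{1/d}\leq s<2m^{1/d}.
\]
Divide the nodes of $T$, listed in preorder, into $s$ non-empty intervals with at most $\lceil3m/s\rceil$ nodes each. We call them {\it regions}. Let $K$ be the union of the paths in $T$ from the root to the first nodes of the regions. Since every subtree is an interval in preorder,
\begin{equation}\label{skeleton}
\text{every ancestor in $T$ of a node $z$ lies in $K$ or in the region of $z$.}
\end{equation}
At each tree node, select an edge of $K$ if possible. Then, the nodes of $K$ are covered by at most $s$ directed paths of $F$, so at most $s$ blocks meet $K$. We call the other blocks {\it free}.

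We will record which regions each free block meets. A block can be very large, so we build up this information from smaller parts. A tree with $b\geq2$ nodes and maximum degree at most $3$ has an edge whose removal leaves two parts with at least $\max\{1,(b-1)/3\}\geq b/4$ nodes each. Split every free block recursively in this way, down to single nodes. Call all trees which appear in this process {\it pieces}, including the free blocks themselves.

Put $\theta=4/3$. A piece has {\it level} $r$ if its number of nodes lies in $[\theta^r,\theta^{r+1})$. The pieces of level $0$ are single nodes, and every other piece is split into two pieces of lower levels. Hence, the pieces of level $r$ are disjoint, and their number is at most
\[
\mu_r:=3m\theta^{-r}.
\]

Let $A_1<\cdots<A_t$ be disjoint intervals, each of them a union of consecutive regions. They need not cover $T$. The {\it trace} of a piece $H$ on these intervals is $\{i\in[t]:H\cap A_i\neq\emptyset\}$.

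\begin{lmm}\label{traces}
There is a constant $a\geq1$, depending only on $\C$, such that the pieces of level $r$ have at most $a^{r+1}t^d$ different traces on any such $t$ intervals.
\end{lmm}
\begin{proof}
Each trace has at most $\theta^{r+1}$ elements. So, by Lemma~\ref{induced}, it suffices to show that the traces contain no induced copy of $\sigma$.

Such a copy would give disjoint pieces $H_x$ and intervals $A_j(x)$, for $x\in\sigma$ and $j\in[d+1]$. The intervals are ordered as prescribed by $\sigma$, and $A_j(x)$ meets $H_x$ but no other $H_y$. Let $w_j(x)$ be the first node of $H_x\cap A_j(x)$ in preorder. By (\ref{skeleton}), a proper ancestor of $w_j(x)$ in $T$ either lies in $K$, or lies in $A_j(x)$ and precedes $w_j(x)$. In both cases, it belongs to no $H_y$.

Hence, the proper ancestors in $T$ of all the $w_j(x)$ span a tree $S$ that is disjoint from all $H_y$. Let $e_j(x)$ be the edge of $T$ entering $w_j(x)$. This defines a frame with pattern $\sigma$, a contradiction.
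\end{proof}

\begin{lmm}\label{compress}
As $N$ runs over the cut members of $\C$ of size $m$, the multiset of the traces of the free blocks on the $s$ regions takes at most $e^{\Oh(m)}$ values.
\end{lmm}
\begin{proof}
For $0\leq j\leq J$, group the regions into $2^j$ intervals of $2^{J-j}$ consecutive regions. Let $\T_{r,j}$ be the set of traces of the pieces of level $r$ on these intervals. By Lemma~\ref{traces},
\[
|\T_{r,j}|\leq\nu_{r,j}:=\min\{\mu_r,\ a^{r+1}2^{jd}\}.
\]
We count the possible arrays $(\T_{r,j})$ by choosing their entries in the order of increasing $r$ and, for fixed $r$, of increasing $j$. The entries with $r=0$ are determined by $\T_{0,J}$, for which there are at most $2^s$ choices. There are $\Oh(\log m)$ levels, and each $\T_{r,0}$ has at most two possible values.

Now, let $r,j\geq1$ and suppose that all earlier entries are known. Every $E\in\T_{r,j}$ refines some $E'\in\T_{r,j-1}$. This means that $E$ uses only halves of the intervals in $E'$, and there are at most $2\theta^{r+1}$ such halves. Moreover, $E$ is the union of two members of $\bigcup_{r'<r}\T_{r',j}$, which also use only these halves. By Lemma~\ref{traces}, applied to these halves alone, the number of such members is at most
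\[
r\,a^{r}\,(2\theta^{r+1})^d.
\]
Thus, each $E'$ yields a known list of at most $h_r=e^{\Oh(r)}$ candidates for $E$. Since $|\T_{r,j-1}|\leq\nu_{r,j}$, the set $\T_{r,j}$ consists of at most $\nu_{r,j}$ out of at most $h_r\nu_{r,j}$ known candidates. The number of choices for it is therefore at most
\[
(eh_r)^{\nu_{r,j}}=\exp\left(\Oh(r\,\nu_{r,j})\right).
\]

Because $2^{Jd}<2^dm$, we have $a^{r+1}2^{jd}\leq\mu_r$ for all but $\Oh(r)$ values of $j\leq J$. The terms $\nu_{r,j}$ for which this inequality holds form a geometric progression with sum at most $2\mu_r$. Hence, $\sum_j\nu_{r,j}=\Oh(r\mu_r)$, and the number of arrays is at most
\[
\exp\Big(\Oh\Big(s+\log m+m\sum_{r\geq1}r^2\theta^{-r}\Big)\Big)=e^{\Oh(m)}.
\]

Finally, the trace of each free block belongs to $\bigcup_r\T_{r,J}$, which has at most $\sum_r\mu_r=12m$ elements. There are at most $m$ free blocks. So, each array leaves at most $2^{13m}$ choices for the multiset.
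\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
It suffices to count the shapes of size exactly $m$. Choose the decorated tree, which determines the regions, and the multiset of Lemma~\ref{compress}. This can be done in $e^{\Oh(m)}$ ways. Write the multiset as a list, and name the free blocks by distinct entries of the list that equal their traces. Name the blocks that meet $K$ by numbers from $[s]$.

The free blocks are disjoint. Hence, a given region occurs in at most $\lceil3m/s\rceil$ entries of the list. For each tip, the number of possible names of its block is thus at most
\[
s+\lceil3m/s\rceil=\Oh\left(m^{1-1/d}\right),
\]
where we used $d\geq2$. So, there are at most $m^{(1-1/d)m}e^{\Oh(m)}$ partitions of the $m$ tips, and Lemma~\ref{blocks} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-1}]
If $\C$ contains all spindles, use Lemma~\ref{lower}-(i) and (\ref{trivial}). Assume now that $\C$ omits a spindle.

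If $d=1$, then all link patterns avoid a fixed pattern by Proposition~\ref{links}. Theorem~\ref{MT} gives $1\leq u_m(\C)\leq e^{\Oh(m)}$.

If $2\leq d<\infty$, use Proposition~\ref{upper} and Lemma~\ref{lower}-(ii) with $D=d$ and $q=\lfloor m/d\rfloor$.

If $d=\infty$, then Lemma~\ref{blocks} bounds $u_m(\C)$ by $e^{\Oh(m)}$ times the $m$-th Bell number, which is $(m/\log m)^me^{\Oh(m)}$. For the lower bound, use Lemma~\ref{lower}-(ii) with $D=\lceil\log m\rceil$ and $q=\lfloor m/D\rfloor$. Then, $(D-1)q=m-\Oh(m/\log m)$, so
\[
u_m(\C)\geq2^{-m}(q/e)^{(D-1)q}=(m/\log m)^me^{\Oh(m)}.
\]

It remains to give examples. The networks in which every leaf has at most $d-1$ reticulation nodes among its ancestors form a closed class of index $d$ which omits all long spindles.

Next, consider the closed class of networks in which the ancestors of each leaf span a planar graph. It contains collectors of all patterns, because the $D$ edges of each set can be merged in their left-to-right order. It omits a spindle, because there are only $e^{\Oh(m)}$ unlabeled planar digraphs with $2m$ nodes. So, it belongs to the second case. The class of all networks belongs to the third.
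\end{proof}

\section{Small and Large Classes}\label{small-large}

\begin{proof}[Proof of Theorem~\ref{main-2}]
The networks $\Sp_\pi$, $I_\pi$ and $Y_\pi$ have size $\Oh(q)$, and each of their shapes determines $\pi$ up to inversion. So, a class containing one of the three families is not small.

Conversely, suppose that $\C$ is not small and omits a spindle. By Theorem~\ref{main-1}, we have $d(\C)\geq2$. Hence, there are complete $2$-frames with universal patterns, and we may assume that they satisfy (\ref{normal-form}). Color each point $x$ according to which of the tails of $e_1(x)$ and $e_2(x)$ lie on $P_1\cap P_2$, and thin so that the color is constant.

If neither tail lies on $P_1\cap P_2$, then the two groups of edges leave two separate paths. Given $\pi$, take a subpattern which consists of $\pi$ and two further points $x'$ and $x''$ that come last along both paths. Delete $e_2(x')$ and $e_1(x'')$. The two extra points then supply the leaves at the ends of the paths, and we obtain a subdivision of $Y_\pi$.

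Otherwise, all tails lie on one of the paths $P_1$ and $P_2$. By Lemma~\ref{comb}-(i), we may assume that one group precedes the other along this path. With one further point to supply the final leaf, we obtain a subdivision of $I_\pi$ for every $\pi$.

For the last claim, we check that none of the three closures contains another. Subnetworks of spindles have one leaf. In a subnetwork of $I_\pi$ or $Y_\pi$, no reticulation node lies below another one. Finally, the tree nodes of a subnetwork of $I_\pi$ lie on one directed path, and this fails for every subnetwork of $Y_\pi$ with at least two reticulation nodes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-3}]
Let $\overline\C$ be the class of all subnetworks of members of $\C$. It is closed, and $\overline\C\cap\mathcal U=\C$. A reticulation-visible network with $n$ leaves has at most $3n-3$ reticulation nodes \cite{BS}. So, if $\overline\C$ is small, then
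\[
C_n\leq n!\,u_{4n}(\overline\C)\leq n^ne^{\Oh(n)}.
\]

Otherwise, $\overline\C$ contains one of the three families of Theorem~\ref{main-2}. We show that $\C$ then has at least $(n-2)!/2$ shapes with $n$ leaves, for all large $n$. This suffices, since each of them has at least $n!/2^{4n}$ labelings. The networks $I_\pi$ and $Y_\pi$ are tree-child and have $q+1$ and $q+2$ leaves, respectively. This settles the claim for these two families.

Suppose that $\overline\C$ contains all spindles. Let $\pi(q)\neq1$, and let $G$ be a subdivision of $\Sp_\pi$ in some $N\in\C$. Let $B$ consist of $b_1,\ldots,b_{q-1}$ and, in the tree-child case, also of $a_q$. Every $v\in B$ dominates a leaf of $N$. (In a tree-child network, one reaches such a leaf from any node by avoiding reticulation children.) Choose a path $Q_v$ from $v$ to this leaf. Then, $v$ dominates all nodes of $Q_v$.

Apart from $v$ and the inner nodes of the subdivided edges leaving $v$, every node of $G$ can be reached from the root within $G$ without using $v$. For $v=a_q$, this is because $\pi(q)\neq1$. Hence, the last node of $Q_v$ on $G$ is such an inner node, and no node of $B$ dominates another. Of two nodes that dominate a common node, one dominates the other. So, the paths $Q_v$ are disjoint.

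Add to $G$ the part of each $Q_v$ after its last node on $G$. This gives a subnetwork of $N$. It arises from $\Sp_\pi$ by attaching a leaf to each edge $(b_i,b_{i+1})$ and, in the tree-child case, to one edge leaving $a_q$. This subnetwork belongs to $\mathcal U$ and hence to $\C$. It has $q$ leaves, or $q+1$ in the tree-child case. Its shape determines $\pi$, since the leaf of the spindle is the only one below all reticulation nodes. At least $q!/2$ permutations satisfy $\pi(q)\ne1$, which proves the claim.
\end{proof}

\section{Conclusion}\label{con}

We have found all orders of growth of closed classes of phylogenetic networks and shown how to read off the order from the spindles and collectors in the class. We close with three remarks on what remains open.

First, our results hold up to exponential factors. For an individual class, they do not replace first-order results such as those in \cite{FYZ2,MS}. It would be interesting to have such results for natural classes of index $d\geq3$, for instance, for the networks with at most two reticulation nodes on each directed path.

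Second, Theorem~\ref{main-3} does not extend to {\it normal} networks, i.e., tree-child networks in which neither parent of a reticulation node is an ancestor of the other. To see this, attach a leaf to each edge of $I_\pi$ that joins some $a_i$ to a reticulation node. The resulting networks are normal. In a normal subnetwork of one of them, each reticulation node must keep both its own leaf and the attached one, so $k\leq n/2$. By (\ref{trivial}) and the free choice of $\pi$, there are $n^{3n/2}e^{\Oh(n)}$ such subnetworks with $n$ labeled leaves. Which orders of growth occur for classes that are closed within the normal networks?

Finally, Theorem~\ref{main-1} counts by size. For the count by leaves, we have only established the gap between $n^n$ and $n^{2n}$. One may ask which exponents above $2$ are possible for closed classes with finitely many members for each number of leaves.

\end{document}
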